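\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=3cm]{geometry}

\newtheorem{Theorem}{Theorem}
\renewcommand{\theTheorem}{\Alph{Theorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{The shape of Bruhat intervals via harmonic forms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $w$ be a minimal coset representative for a parabolic subgroup $W_J$ of a
crystallographic Coxeter group, and let $f^{w,J}_i$ count the minimal coset
representatives of length $i$ that lie below $w$ in Bruhat order. Bj\"orner and
Ekedahl proved that
\[
f^{w,J}_i\le f^{w,J}_j \qquad\text{whenever}\qquad 0\le i<j\le \ell(w)-i .
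\]
We give a short proof of this theorem, and of its refinement by disjoint chains,
that uses no intersection cohomology, weights, decomposition theorem or Soergel
bimodules. The tools are harmonic forms on a Bott--Samelson variety and calculus
in one variable.
\end{abstract}

\section{Introduction}

Consider a Coxeter system $(W,S)$ of finite rank and a subset $J$ of $S$. Each
coset $uW_J$ of the subgroup generated by $J$ has a unique shortest element, and
we write $W^J$ for the set of these elements. Given $w\in W^J$, put
\[
[e,w]^J:=\{u\in W^J \mid u\le w\},\qquad
f^{w,J}_i:=\operatorname{card}\{u\in[e,w]^J \mid \ell(u)=i\},
\]
where $\le$ is Bruhat order and $\ell$ is the length function. The system is
\emph{crystallographic} if $st$ has order $2$, $3$, $4$, $6$ or $\infty$ for all
distinct $s,t\in S$. Our aim is a simpler proof of the main theorem of
Bj\"orner and Ekedahl \cite{BE}.

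\begin{Theorem}\label{thmA}
If $(W,S)$ is crystallographic, then for every $J\subseteq S$ and every
$w\in W^J$,
\[
f^{w,J}_i\le f^{w,J}_j \qquad\text{whenever}\qquad 0\le i<j\le \ell(w)-i .
\]
\end{Theorem}

The same proof yields their combinatorial refinement.

\begin{Theorem}\label{thmB}
Under the same hypotheses, and for $0\le i<\ell(w)/2$, each element of length $i$
in $[e,w]^J$ can be extended to a saturated chain in $[e,w]^J$ ending in length
$\ell(w)-i$, in such a way that no two of the chains meet.
\end{Theorem}

The $f^{w,J}_i$ are the even Betti numbers of a Schubert variety $X$. If $X$ is
smooth, both theorems follow from the classical hard Lefschetz theorem, as in
Stanley's paper \cite{Stanley}. The difficulty is that $X$ is usually singular.
Bj\"orner and Ekedahl embed its cohomology in intersection cohomology, using
Deligne's theory of weights and the purity of the intersection complex, and then
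apply the hard Lefschetz theorem for intersection cohomology \cite{BBD}. Weber
\cite{Weber} obtains the embedding with Hodge-theoretic weights. A second route,
which also reaches non-crystallographic groups, rests on the Hodge theory of
Soergel bimodules of Elias and Williamson \cite{EW}; see Patimo \cite{Patimo}.

We work instead on a resolution of $X$, and prove the following statement
directly. All cohomology has complex coefficients.

\begin{Theorem}\label{thmC}
Let $X\subseteq\PP^m$ be an irreducible complex projective variety of dimension
$n$, with hyperplane class $h\in H^2(X)$. Let $\pi\colon Y\to X$ be a birational
morphism from a smooth projective variety. If $\alpha\in H^k(X)$ with $k\le n$,
then
\[
\pi^*(h^{n-k}\alpha)=0\quad\Longrightarrow\quad \pi^*\alpha=0 .
\]
\end{Theorem}

This is a form of the injectivity obtained in \cite[\S2]{BE}, so it is the proof
that is new. The hard Lefschetz theorem for $Y$ does not give it directly, since
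$\pi^*h$ is in general not ample and may annihilate nonzero classes of low
degree. We approximate $\pi^*h$ by K\"ahler classes $\pi^*h+t[\theta]$ and measure
cohomology classes by the $L^2$-norms of their harmonic representatives. A
convexity argument shows that a nonzero class $x$ and its products with the
powers of $[\theta]$ cannot all be small as $t\to0$. For $x=\pi^*\alpha$ as in
the theorem they are all small, because $x$ is represented by a form that stays
bounded. The only Hodge theory used is the textbook theory of harmonic forms on a
compact K\"ahler manifold.

The closest precedent is the work of de Cataldo and Migliorini \cite{dCM}, who
use the same approximating classes in their inductive proof of the decomposition
theorem. Amini, Huh and Larson \cite{AHL} have recently proved an algebraic
decomposition theorem for Lefschetz modules, and deduced from it the analogue of
Theorem~\ref{thmA} for matroids. Their results apply to subalgebras generated by
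nef classes, and to larger ones that are known to preserve the perverse
filtration. The cohomology of a Schubert variety need not be generated by divisor
classes when $W$ is infinite \cite[\S6]{BE}. The argument below treats classes
of all degrees alike, and constructs no filtration or decomposition.

Section 2 contains the convexity argument and Section 3 the proof of
Theorem~\ref{thmC}. In Section 4 we pass from cohomology to numbers of cells.
Theorems~\ref{thmA} and~\ref{thmB} are deduced in Sections 5 and 6.

\section{The Hodge norm}

Let $Y$ be a compact complex manifold of dimension $n$, with a K\"ahler form
$\theta$ and a closed semipositive real $(1,1)$-form $\omega$. For $t>0$ the form
$\omega_t:=\omega+t\theta$ is K\"ahler. It defines a pointwise norm $|\cdot|_t$ on
forms, a volume form $dV_t=\omega_t^n/n!$, and an $L^2$ inner product
$(\cdot,\cdot)_t$. Identifying $H^*(Y)$ with the space of $\omega_t$-harmonic
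forms gives it an inner product $\ip{\cdot}{\cdot}_t$, whose norm $\|\cdot\|_t$ is
the \emph{Hodge norm}. Adjoints, which depend on $t$, are marked by a dagger.

Let $L$ and $M$ be the operators of multiplication by $[\omega]$ and $[\theta]$ on
$H^*(Y)$, and put
\[
L_t:=L+tM,\qquad \Lambda_t:=L_t^\dagger .
\]
We shall use four standard facts \cite[\S1.2, Ch.~3, App.~A]{Huy}.

\begin{enumerate}
\item[(H1)] Harmonic forms are orthogonal to exact forms. Hence, if closed forms
$\varphi,\psi$ represent $x,y$, then $\|x\|_t^2\le(\varphi,\varphi)_t$, and
$\ip xy_t=(\varphi,\psi)_t$ provided that one of the two forms is harmonic.

\item[(H2)] Exterior multiplication by $\omega_t$ and its pointwise adjoint
preserve harmonic forms, and so induce $L_t$ and $\Lambda_t$. On $H^k(Y)$ one has
$[\Lambda_t,L_t]=n-k$.

\item[(H3)] There is a constant $c>0$, depending only on $n$, such that
$\|L_t^{n-k}x\|_t\ge c\|x\|_t$ for $x\in H^k(Y)$ and $k\le n$. Indeed, the
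corresponding inequality holds in the exterior algebra of a Hermitian vector
space, and one integrates it using (H2).

\item[(H4)] Each $x\in H^k(Y)$ is uniquely a sum $\sum_r L_t^rp_r$, taken over
$r\ge\max(0,k-n)$, with $p_r\in H^{k-2r}(Y)$ and $L_t^{n-k+2r+1}p_r=0$. By Weil's
formula for the Hodge star,
\[
\|x\|_t^2=\sum_r c_{n,k,r}\int_Y L_t^{n-k+2r}p_r\cup I\overline{p_r},
\]
where the $c_{n,k,r}$ are universal constants and $I$ acts on $H^{a,b}(Y)$ by
$(\sqrt{-1})^{a-b}$.
\end{enumerate}

For every $t>0$ the $p_r$ form the unique solution of a linear system whose
coefficients are polynomials in $t$. It follows from (H4) that \emph{$\|x\|_t^2$
is a rational function of $t$}, with no poles on $t>0$. By polarization the same
is true of $\ip xy_t$.

We also need the metrics in diagonal form. At any given point there is a basis
$dz_1,\dots,dz_n$ of the $(1,0)$-covectors in which
\[
\theta=\sqrt{-1}\sum_a dz_a\wedge d\bar z_a,\qquad
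\omega=\sqrt{-1}\sum_a\lambda_a\,dz_a\wedge d\bar z_a,\qquad
0\le\lambda_1\le\dots\le\lambda_n .
\]
The monomials $dz_A\wedge d\bar z_B$ are orthogonal for every $t$. With
$dV=\theta^n/n!$ we have
\begin{equation}\label{density}
|dz_A\wedge d\bar z_B|_t^2\,dV_t=\prod_{a=1}^n(\lambda_a+t)^{\epsilon_a}\,dV,
\end{equation}
where $\epsilon_a$ is $1$, $0$ or $-1$ according as $a$ lies in neither, exactly
one, or both of $A$ and $B$.

A prime will denote differentiation with respect to $t$, and we often drop the
subscript $t$ from norms, from inner products and from $\Lambda_t$.

\begin{lemma}\label{convex}
For every nonzero $x\in H^*(Y)$,
\[
\bigl(\log\|x\|^2\bigr)''\ \ge\ \frac{\|M^\dagger x\|^2-\|Mx\|^2}{\|x\|^2}.
\]
\end{lemma}

\begin{proof}
Put $K:=[\Lambda,M]$. We first show that $K$ is self-adjoint and that
\begin{equation}\label{first}
\ip xy'=\ip{Kx}{y}\qquad\text{for all } x,y\in H^*(Y).
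\end{equation}
Regard $\omega_t$ and $\theta$ as operators on forms, and let
$\kappa:=[\omega_t^\dagger,\theta]$. At a given point, let $e_a$ be exterior
multiplication by the unit vector
$\sqrt{-1}\,(\lambda_a+t)\,dz_a\wedge d\bar z_a$. Then $\omega_t=\sum e_a$ and
$\theta=\sum e_a/(\lambda_a+t)$. The commutator $[e_a^\dagger,e_b]$ vanishes for
$a\ne b$, and for $a=b$ it multiplies $dz_A\wedge d\bar z_B$ by $\epsilon_a$. So
$\kappa$ multiplies this monomial by $\sum_a\epsilon_a/(\lambda_a+t)$, which is the
logarithmic derivative of (\ref{density}). Thus $\kappa$ is self-adjoint, and
$(\varphi,\varphi)'=(\kappa\varphi,\varphi)$ for every fixed form $\varphi$.

Now fix $t$, and let $\varphi,\psi$ be the $\omega_t$-harmonic representatives of
$x,y$. By (H1) and (H2),
\[
(\kappa\varphi,\psi)
=(\theta\varphi,\omega_t\psi)-(\theta\,\omega_t^\dagger\varphi,\psi)
=\ip{Mx}{L_ty}-\ip{M\Lambda x}{y}=\ip{Kx}{y},
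\]
so $K$ is self-adjoint. The function
$s\mapsto(\varphi,\varphi)_s-\|x\|_s^2$ is nonnegative and vanishes at $s=t$, so
its derivative vanishes there. This is (\ref{first}) for $y=x$, and the general
case follows by polarization.

Next, differentiating $\ip{\Lambda x}{y}=\ip{x}{L_ty}$ by means of (\ref{first})
gives
\[
\Lambda'=[\Lambda,K]+M^\dagger .
\]
We have $K=K^\dagger=[M^\dagger,L_t]$, and $M^\dagger$ commutes with $\Lambda$
because $M$ commutes with $L_t$. As $M^\dagger$ lowers degrees by $2$, (H2) yields
\[
[\Lambda,K]=[M^\dagger,[\Lambda,L_t]]=-2M^\dagger .
\]
Hence $\Lambda'=-M^\dagger$ and $K'=MM^\dagger-M^\dagger M$. For $N:=\|x\|^2$ we
therefore get
\[
N'=\ip{Kx}{x},\qquad N''=\|Kx\|^2+\|M^\dagger x\|^2-\|Mx\|^2 .
\]
Since $(\log N)''=N''/N-(N'/N)^2$ and $(N')^2\le N\|Kx\|^2$, the lemma follows.
\end{proof}

\begin{theorem}\label{small}
Let $x\in H^*(Y)$, and suppose that $t^j\|M^jx\|_t^2\to0$ as $t\to0$, for every
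$j\ge0$. Then $x=0$.
\end{theorem}

\begin{proof}
Suppose that $x\ne0$, and let $q$ be the largest integer with $M^qx\neq0$. Put
$N_j:=\|M^jx\|^2$, let $r_j:=N_{j+1}/N_j$ for $0\le j\le q$, and let $r_{-1}:=0$.
For $1\le j\le q$ the Cauchy--Schwarz inequality gives
\[
N_j^2=\ip{M^\dagger M^jx}{M^{j-1}x}^2\le\|M^\dagger M^jx\|^2\,N_{j-1}.
\]
So Lemma~\ref{convex}, applied to $M^jx$, shows that
$(\log N_j)''\ge r_{j-1}-r_j$ for $0\le j\le q$. Adding these inequalities, we
find that $P_j:=N_0N_1\cdots N_j$ satisfies
\begin{equation}\label{telescope}
(\log P_j)''\ge-r_j .
\end{equation}

Take the least $j\ge0$ for which $t^2r_j\to0$; there is one, since $r_q=0$. For
$0\le l<j$ the function $t^2r_l$ is positive and rational and does not tend to
$0$, so it is bounded away from $0$ for small $t$. Hence
$N_l=O(t^{2(j-l)}N_j)$ for $0\le l\le j$, and
\[
P_j=O\bigl((t^jN_j)^{j+1}\bigr).
\]
By hypothesis this tends to $0$. The rational function $P_j$ therefore has a zero
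of some order $\nu\ge1$ at $t=0$, and so $t^2(\log P_j)''\to-\nu$. This
contradicts (\ref{telescope}), because $t^2r_j\to0$.
\end{proof}

\begin{remark}
The formulas behind Lemma~\ref{convex} are not new. They are the counterpart, for
the K\"ahler cone, of Griffiths' curvature formula for Hodge bundles
\cite{Griffiths}; see Huybrechts \cite{HuyVar} and Wang \cite{Wang} for the
variation of Hodge theory with the K\"ahler class. The summation leading to
(\ref{telescope}) imitates the classical Pl\"ucker formulas. Theorem~\ref{small}
was suggested by the norm estimates of Schmid and of Cattani, Kaplan and Schmid
\cite{Schmid,CKS}, and by the way the relative hard Lefschetz theorem is used to
split the perverse filtration \cite{Deligne,AHL}. None of these results is
assumed here.
\end{remark}

\section{The cohomology of a resolution}

Let $\pi\colon Y\to X\subseteq\PP^m$ be as in Theorem~\ref{thmC}. We apply
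Section~2 with $\theta$ any K\"ahler form on $Y$, and with $\omega$ the pullback of
the Fubini--Study form of $\PP^m$, scaled so that $[\omega]=\pi^*h$. Since $\pi$ is
birational, it is an immersion into $\PP^m$ on a dense Zariski open set. Hence all
the $\lambda_a$ are positive almost everywhere on $Y$.

\begin{lemma}\label{bounded}
For every $\beta\in H^*(X)$ and every $j\ge1$, we have
$t^j\|M^j\pi^*\beta\|_t^2\to0$ as $t\to0$.
\end{lemma}

\begin{proof}
Being compact and triangulable, $X$ is a retract of an open neighbourhood $U$ in
$\PP^m$ \cite[Thm.~A.7]{Hatcher}. So $\beta$ is the restriction of the class of a
smooth closed form $\sigma$ on $U$. The Fubini--Study norm of $\sigma$ is bounded
on the compact set $X$. As $\omega_t\ge\omega$, the map $Y\to\PP^m$ does not
increase lengths of tangent vectors. Hence $|\pi^*\sigma|_t$ is bounded on $Y$,
uniformly in $t$.

The class $M^j\pi^*\beta$ is represented by $\theta^j\wedge\pi^*\sigma$. By (H1)
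and (\ref{density}) there is a constant $C$, independent of $t$, such that
\begin{align*}
t^j\|M^j\pi^*\beta\|_t^2
&\le C\,t^j\int_Y|\theta^j|_t^2\,dV_t\\
&= C\,(j!)^2\sum_{|A|=j}\int_Y\ \prod_{a\in A}\frac{t}{\lambda_a+t}\
\prod_{a\notin A}(\lambda_a+t)\ dV .
\end{align*}
The integrands are uniformly bounded for $t\le1$. Since $A$ is not empty, they
tend to $0$ at every point where all the $\lambda_a$ are positive. The lemma
follows by dominated convergence.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmC}]
Put $x:=\pi^*\alpha$ and $d:=n-k$. The hypothesis is that $L^dx=0$, so
\[
L_t^dx=(L+tM)^dx=\sum_{j=1}^d\binom dj\,t^jM^j\pi^*(h^{d-j}\alpha).
\]
By Lemma~\ref{bounded} the norm of each term on the right tends to $0$. Hence
$\|x\|_t\to0$ by (H3). This is the hypothesis of Theorem~\ref{small} for $j=0$,
and for $j\ge1$ that hypothesis is Lemma~\ref{bounded} with $\beta=\alpha$.
Therefore $x=0$.
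\end{proof}

\begin{remark}
Let $Y$ be the blow-up of $X=\PP^3$ at a point, and let $E\in H^2(Y)$ be the class
of the exceptional divisor. Then $LE=0$, and $\|E\|_t^2$ has order $t$, while
$\|ME\|_t^2$ has order $t^{-1}$. So the conditions with $j\ge1$ cannot be dropped
from Theorem~\ref{small}. They are what distinguishes the classes coming from $X$
from classes such as $E$.
\end{remark}

\section{Counting cells}

By a \emph{cell decomposition} of a projective variety we mean a partition into
finitely many locally closed subvarieties, each isomorphic to an affine space,
such that the closure of every cell is a union of cells.

\begin{theorem}\label{cells}
Let $\pi\colon Y\to X$, $n$ and $h$ be as in Theorem~\ref{thmC}, and suppose that
$X$ has a cell decomposition with $f_i$ cells of dimension $i$. Then:
\begin{enumerate}
\item[(i)] The classes of the closures of the $i$-dimensional cells form a basis
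of $H_{2i}(X)$.
\item[(ii)] The map $\pi^*\colon H^{2i}(X)\to H^{2i}(Y)$ is injective.
\item[(iii)] For $0\le i\le j\le n-i$, multiplication by $h^{j-i}$ is an injection
$H^{2i}(X)\to H^{2j}(X)$. In particular, $f_i\le f_j$.
\end{enumerate}
\end{theorem}

\begin{proof}
Part (i) is standard and does not involve $Y$; see \cite[App.~B]{Fulton}. The
union $X_i$ of the cells of dimension at most $i$ is closed, and
$X_i\setminus X_{i-1}$ is a disjoint union of $f_i$ copies of $\C^i$. The
Borel--Moore homology of $\C^i$ is spanned by its fundamental class, in degree
$2i$. By induction on $i$, the long exact sequence for $X_{i-1}\subseteq X_i$ has
no terms of odd degree, and (i) follows.

For (ii), let $Z$ be the closure of a cell. Some component of $\pi^{-1}(Z)$ maps
onto $Z$. Cutting it by general hyperplanes, we obtain a subvariety
$Z'\subseteq Y$ with $\pi(Z')=Z$ and $\dim Z'=\dim Z$. Then $\pi_*[Z']$ is a
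positive multiple of $[Z]$. By (i) the map $\pi_*$ is surjective on $H_{2i}$, so
its transpose $\pi^*$ is injective.

For (iii), let $\alpha\in H^{2i}(X)$ satisfy $h^{j-i}\alpha=0$. Since
$j-i\le n-2i$, we also have $h^{n-2i}\alpha=0$. Theorem~\ref{thmC} gives
$\pi^*\alpha=0$, and then $\alpha=0$ by (ii).
\end{proof}

\section{Proof of Theorem~\ref{thmA}}

Choose a generalized Cartan matrix $(a_{st})_{s,t\in S}$ in which $a_{st}a_{ts}$
equals $0$, $1$, $2$, $3$ or $4$ according as $st$ has order $2$, $3$, $4$, $6$ or
$\infty$. Its Weyl group is $(W,S)$ \cite[Prop.~3.13]{Kac}. Let $G$ be the
associated complex Kac--Moody group, $B$ its standard Borel subgroup, and $P_J$
the parabolic subgroup belonging to $J$. We need the following facts from
\cite[\S7.1]{Kumar}. They hold without assuming that the matrix is symmetrizable
or that $W_J$ is finite.

For $w\in W^J$, the Schubert variety $X_w\subseteq G/P_J$ is an irreducible
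projective variety of dimension $\ell(w)$. It is the disjoint union of the cells
\[
C_u=BuP_J/P_J\cong\C^{\ell(u)},\qquad u\in[e,w]^J,
\]
and the closure of $C_u$ is the union of the $C_v$ with $v\in[e,u]^J$. The
Bott--Samelson variety $Y$ of a reduced expression for $w$ is a smooth projective
variety, and it has a birational morphism $\pi\colon Y\to X_w$.

\begin{proof}[Proof of Theorem~\ref{thmA}]
The cell decomposition of $X_w$ has $f^{w,J}_i$ cells of dimension $i$. Apply
Theorem~\ref{cells}(iii) with $n=\ell(w)$.
\end{proof}

\begin{remark}
The argument needs the variety $X_w$, so unlike the approach through Soergel
bimodules it says nothing about non-crystallographic groups. On the other hand,
Theorem~\ref{cells} applies to every irreducible complex projective variety with a
cell decomposition, since a resolution exists by Hironaka's theorem. Applied to
the closure of a linear space in a product of projective lines, it gives the
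top-heavy theorem of Huh and Wang \cite{HW} for matroids realizable over $\C$.
\end{remark}

\section{Proof of Theorem~\ref{thmB}}

It remains to extract chains from the injectivity in Theorem~\ref{cells}. This
step is Stanley's determinant argument \cite{Stanley}, in the form given to it in
\cite[\S5]{BE}.

\begin{proof}[Proof of Theorem~\ref{thmB}]
Put $n:=\ell(w)$ and $f:=f^{w,J}_i$. Let $\Phi_j$ be the matrix of the cap product
with $h$ from $H_{2j}(X_w)$ to $H_{2j-2}(X_w)$, in the bases of cell closures. The
class $h\cap[\overline{C_u}]$ comes from the homology of $\overline{C_u}$. By
Theorem~\ref{cells}(i) for $\overline{C_u}$, the entry of $\Phi_j$ in row $v$ and
column $u$ therefore vanishes unless $v<u$.

The product $\Phi_{i+1}\Phi_{i+2}\cdots\Phi_{n-i}$ is the transpose of the
injection $h^{n-2i}\colon H^{2i}(X_w)\to H^{2n-2i}(X_w)$, so it has a nonzero minor
of size $f$. By the Cauchy--Binet formula there are sets $Q_i,\dots,Q_{n-i}$, with
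$Q_j$ consisting of $f$ elements of length $j$ in $[e,w]^J$, such that the minor of
$\Phi_j$ with rows $Q_{j-1}$ and columns $Q_j$ is nonzero for $i<j\le n-i$. A
nonzero term in the expansion of this minor is a bijection $Q_{j-1}\to Q_j$ that
takes each element to a larger one. The set $Q_i$ contains every element of length
$i$, and following these bijections from $Q_i$ to $Q_{n-i}$ produces the chains.
\end{proof}

\end{document}
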